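\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\cN{{\mathcal{N}}}
\newcommand\cK{{\mathcal{K}}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Exact decay of Airy Strichartz extremisers]{The exact decay rate of
extremisers to the Airy Strichartz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of decay in Fourier space of the extremisers to the
Airy Strichartz inequality
$$
\|e^{-t\partial_x^3} f\|_{L^8_{t,x}(\R\times \R)} \le C\|f\|_{L^2(\R)}.
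$$
Hundertmark and Shao proved that $e^{\mu|k|^3}\widehat f\in L^2$ for some
$\mu>0$. We show that this holds for every $\mu$, and that
$\log(1/|\widehat f(k)|)$ is comparable to $|k|^3(13/12)^{\log^*|k|}$, where
$\log^*$ counts iterations of the logarithm. More precisely, it is asymptotic
to $|k|^3\Theta(|k|)$ for a continuous function $\Theta$ with
$\Theta(e^k)=\frac{13}{12}\Theta(k)$. The same law, with an explicit constant
in place of $13/12$, holds for every even exponent $q\ge 8$. The proof
combines a bootstrap argument with a Harnack inequality for $|\widehat f|$.
\end{abstract}

\maketitle

\section{Introduction}
The Airy equation $\partial_t u+\partial_x^3u=0$ is the linear part of the
generalized Korteweg-de Vries equations, and space-time estimates for it
underlie their wellposedness theory. Its solution with initial datum $f$ is
$$
e^{-t\partial_x^3}f(x)=(2\pi)^{-1/2}\int_\R e^{ixk+itk^3}\widehat f(k)\,dk .
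$$
Let $D^\alpha$ be the Fourier multiplier $|k|^\alpha$. The Strichartz
inequality of Kenig, Ponce and Vega \cite{KPV} (see also
\cite[Section 1]{FS}) states that, for $6\le q<\infty$,
\begin{equation}\label{eq:strichartz}
\|D^\alpha e^{-t\partial_x^3}f\|_{L^q_{t,x}(\R\times\R)}
\le \mathcal A_q\|f\|_{L^2(\R)},\qquad \alpha=\frac4q-\frac12 .
\end{equation}
We take $\mathcal A_q$ to be the optimal constant. The basic case is $q=8$,
where $\alpha=0$.

\begin{definition}
An \emph{extremiser} is a nonzero $f\in L^2$ which gives equality in
\eqref{eq:strichartz}. A \emph{weak solution} is a nonzero $f\in L^2$ which,
for some $\omega>0$, satisfies the Euler-Lagrange equation
\begin{equation}\label{eq:EL}
\omega f=\int D^\alpha e^{t\partial_x^3}\bigl[|u|^{q-2}u\bigr]\,dt,\qquad
u=D^\alpha e^{-t\partial_x^3}f,
\end{equation}
when tested against $L^2$ functions.
\end{definition}

Extremisers are weak solutions with $\omega=\mathcal A_q^q\|f\|_2^{q-2}$. For
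$q=8$, Hundertmark and Shao \cite{HS} proved that extremisers exist, and that
for each of them
\begin{equation}\label{eq:HS}
e^{\mu_0|k|^3}\widehat f\in L^2\quad\text{for some }\mu_0>0 .
\end{equation}
In particular $f$ is entire. The weight in \eqref{eq:HS} matches the
dispersion relation, as does the Gaussian decay of extremisers for the
Schr\"odinger equation, so one might expect it to be optimal. We show that it
is not, and we find the true rate.

Let $\log^*k$ be the number of times the logarithm must be applied to $k$ in
order to reach a number $\le1$, and put
$$
\kappa=\frac{(q-3)^2+1}{(q-3)^2-1},\qquad\text{so that }
\kappa=\frac{13}{12}\text{ when }q=8 .
$$
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $q\ge8$ be an even integer and let $f$ be an extremiser to
\eqref{eq:strichartz}. Then $|\widehat f|$ is even, and it is strictly
positive and real analytic on $\R\setminus\{0\}$. There is a continuous
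nondecreasing function $\Theta:[0,\infty)\to(0,\infty)$ with
$\Theta(e^k)=\kappa\,\Theta(k)$ for all $k\ge 0$ such that, as
$|k|\to\infty$,
\begin{equation}\label{eq:main}
\log\frac1{|\widehat f(k)|}
=|k|^3\,\Theta(|k|)\Bigl(1+O\bigl((\log\log|k|)^{-1/4}\bigr)\Bigr).
\end{equation}
In particular there are $c,C>0$ such that, for all large $|k|$,
\begin{equation}\label{eq:twosided}
\exp\bigl(-C|k|^3\kappa^{\log^*|k|}\bigr)\le|\widehat f(k)|
\le\exp\bigl(-c|k|^3\kappa^{\log^*|k|}\bigr).
\end{equation}
\end{theorem}

The function $\Theta$ has to depend on $f$, since a dilation of $f$ multiplies
it by a constant. The upper bound needs only the Euler-Lagrange equation.

\begin{theorem}\label{thm:weak}
Let $q\ge 8$ be an even integer. Every weak solution $f$ satisfies the upper
bound in \eqref{eq:twosided}. Consequently $e^{\mu|k|^3}\widehat f\in L^2$ for
every $\mu>0$, and $e^{-t\partial_x^3}f(x)$ extends to an entire function of
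$(t,x)\in\C^2$.
\end{theorem}

Theorem \ref{thm:main} also gives the growth of extremisers in the complex
plane.

\begin{corollary}\label{cor:growth}
With $f$ and $\Theta$ as in Theorem \ref{thm:main},
$$
\log\|f(\cdot+iy)\|_{L^2(\R)}\sim\frac{2}{3\sqrt3}\,
\frac{|y|^{3/2}}{\Theta(|y|)^{1/2}}\qquad\text{as }|y|\to\infty .
$$
\end{corollary}

\begin{remark}
If a function built from $\exp$, $\log$ and real algebraic operations tends to
infinity, then it does so faster than some fixed iterate of the logarithm
\cite{Hardy}. The function $\Theta$ tends to infinity more slowly than every
such iterate. Hence $|\widehat f|$ is not given by a formula of this kind, not
even asymptotically. This is in contrast with the Schr\"odinger equation in
dimensions one and two, where the extremisers are Gaussians \cite{Foschi,HZ}.
\end{remark}

Extremisers to \eqref{eq:strichartz} exist for every $q>6$. This is indicated
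in \cite{HS} and proved by Frank and Sabin \cite{FS}; see also Farah and
Versieux \cite{FV}. The endpoint $q=6$ behaves differently \cite{FS,BOQ}, and
we do not consider it. Valenzuela, Freire and Mu\~noz \cite{VFM} have recently
computed numerical approximations to an extremiser for $q=8$.

The proof of \eqref{eq:HS} in \cite{HS} adapts a bootstrap argument of
Erdo\u{g}an, Hundertmark and Lee \cite{EHL} for dispersion managed solitons.
That method has since been applied to the Schr\"odinger equation by Jiang and
Shao \cite{JS}, to the curves $s=|y|^p$ by Brocchi, Oliveira e Silva and
Quilodr\'an \cite{BOQ}, and to periodic dispersion managed solitons by Herr,
Hundertmark, Marzuola and Van Hoose \cite{HHMV}. It uses the subadditivity of
the weight on the resonant set, and it produces some small admissible
exponent. As far as we know, \eqref{eq:HS} was the best available bound for
the Airy equation, and no lower bound was known.

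Here is an informal explanation of the rate. At a large frequency $k$, the
right side of \eqref{eq:EL} is dominated by interactions of one frequency near
$k$ with $q-2$ much smaller frequencies $\eta_j$, whose sum is nearly zero. Such
interactions carry a Jacobian factor which is a negative power of $k$. They can
compensate for it only when the $\eta_j$ are of size about $(\log k)^{1/3}$.
Moreover, numbers with sum zero satisfy
$\kappa|\sum\eta_j^3|\le\sum|\eta_j|^3$, and this is sharp. So the coefficient
of $|k|^3$ at frequency $k$ is $\kappa$ times the coefficient at frequency
about $(\log k)^{1/3}$.

We take the use of truncated exponential weights from \cite{EHL,HS}, and the
reduction to even nonnegative functions from \cite{BOQ,FS}. Our starting point
is that the orbit of a weak solution under the symmetry group is analytic. This
is a version of a finite dimensional reduction familiar from equivariant
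problems, see for instance \cite{Dancer,SSW}. It reproves \eqref{eq:HS} along
the way. We do not address the uniqueness of extremisers, the value of
$\mathcal A_q$, decay in physical space, or exponents which are not even
integers.

In Section \ref{sec:regularity} we establish the regularity of weak solutions
and put \eqref{eq:EL} into pointwise form. Section \ref{sec:positivity} treats
positivity and the Harnack inequality for extremisers. In Section
\ref{sec:decay} we deduce the results above from a bootstrap proposition, whose
proof occupies Section \ref{sec:bootstrap}. Constants $c,C$, including implicit
ones, may depend on $q$ and $f$.

\section{Regularity of weak solutions}\label{sec:regularity}
From now on $q\ge8$ is even, and
$$
n=q-2,\qquad \beta=2-2\alpha\in[2,3),\qquad w(\xi)=|\xi|^{2\alpha}.
$$
Let $Sv(t,x)=\int e^{ix\xi+it\xi^3}|\xi|^\alpha v(\xi)\,d\xi$. Inequality
\eqref{eq:strichartz} with exponent $r$ reads
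\begin{equation}\label{eq:S}
\|Sv\|_{L^r}\le C_r\bigl\||\xi|^{4/q-4/r}v\bigr\|_2,\qquad 6\le r<\infty .
\end{equation}
After multiplying a weak solution $f$ by a positive constant, we may assume
that $h=\widehat f$ solves
\begin{equation}\label{eq:N}
h=\cN(h):=(2\pi)^{-2}S^*\bigl(|Sh|^{n}Sh\bigr).
\end{equation}
The two unitary groups
\begin{equation}\label{eq:groups}
v\mapsto e^{is\xi^3}v,\qquad v\mapsto e^{s/2}v(e^s\,\cdot),\qquad s\in\R,
\end{equation}
preserve $\|Sv\|_q^q$. They therefore commute with $\cN$, which is a multiple
of the gradient of this functional.

\begin{lemma}\label{le:analytic}
Let $h\in L^2$ solve \eqref{eq:N}. There is $\delta>0$ such that
$e^{\delta|\xi|^3}h\in L^2$, and such that the functions $h(\pm\xi)$, $\xi>0$,
extend holomorphically to the sector $|\arg\xi|<\delta$, where they are bounded
by $C|\xi|^{-1/2}$.
\end{lemma}
\begin{proof}
Regard $L^2$ as a real Hilbert space. Since $n$ is even, $\cN$ is a bounded
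polynomial map. Its derivative at $h$ has the form
$$
Lv=S^*\bigl(A_1Sv+A_2\overline{Sv}\bigr),\qquad A_1,A_2\in L^{q/n}(\R^2).
$$
We claim that $L$ is compact. By H\"older's inequality and \eqref{eq:S}, we may
approximate $A_1,A_2$ by bounded functions supported in a bounded set $\Omega$.
It then suffices to show that $S:L^2\to L^2(\Omega)$ is compact. On functions
supported in $|\xi|\le R$ this operator is Hilbert-Schmidt, because $w$ is
locally integrable. If $v$ is supported in $|\xi|>R\ge1$, Plancherel's theorem
in $t$ gives $\sup_x\|Sv(\cdot,x)\|_{L^2_t}\le CR^{-1}\|v\|_2$. The claim
follows.

Let $U_s=e^{isH}$ be either of the groups \eqref{eq:groups}. Vectors with
compact spectral support for $H$ are dense. So there is a finite rank operator
$\cK v=\sum_j\operatorname{Re}\langle a_j,v\rangle\, b_j$, with all $a_j$ of
this kind, such that $\|L-\cK\|<1$. The map $\Psi=I-\cN+\cK$ has invertible
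derivative at $h$, hence a real analytic local inverse. Since $U_sh$ solves
\eqref{eq:N} and is continuous in $s$, we have for small $s$
$$
U_sh=\Psi^{-1}(\cK U_sh)
=\Psi^{-1}\Bigl(\sum_j\operatorname{Re}\langle U_{-s}a_j,h\rangle\, b_j\Bigr).
$$
The right side is real analytic in $s$. Thus $\|H^jh\|_2\le C^{j+1}j!$ for all
$j$, and $e^{2\delta|H|}h\in L^2$ for some $\delta>0$.

For the first group this is the first assertion. The second group acts on
$e^{y/2}h(\pm e^y)\in L^2(dy)$ by translation. The Fourier transforms of these
two functions therefore lie in $e^{-2\delta|\cdot|}L^2$. Hence the functions
are bounded and holomorphic in the strip $|\operatorname{Im}y|<\delta$.
\end{proof}

\begin{lemma}\label{le:pointwise}
Let $h\in L^2$ solve \eqref{eq:N} and put $G=|\xi|^{-\alpha}h$. Then
$Sh\in L^{q-1}$, the function $G$ is continuous on $\R$, and
\begin{equation}\label{eq:G}
G(k)=(2\pi)^{-2}\iint e^{-ixk-itk^3}|Sh|^nSh\,dx\,dt .
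\end{equation}
Moreover $|G(k)|\le Ce^{-\mu|k|^3}$ for some $\mu>0$.
\end{lemma}
\begin{proof}
For $0<M<1$ let $\eps(M)=\|h1_{|\xi|\le M}\|_2$, and let
$b=4/(q(q-1))$. Split $h=h_<+h_>$ at $|\xi|=M$. By \eqref{eq:S},
$$
\|Sh_<\|_q\le C\eps(M),\qquad \|Sh_>\|_{q-1}\le CM^{-b}.
$$
Test \eqref{eq:N} against $v=h1_{|\xi|\le M^2}$. We have
$\|Sv\|_q\le C\eps(M^2)$, and $\|Sv\|_\infty\le CM^{8/q}\eps(M^2)$ by the
Cauchy-Schwarz inequality. It follows that
$$
\eps(M^2)\le C\bigl(M^{4/q}+\eps(M)^{q-1}\bigr).
$$
Write $\max(\eps(M),M^{1/q})=M^{\theta(M)}$. This quantity tends to $0$ with
$M$. So, for $M\le M_0$ with $M_0$ small, the last inequality gives
$\eps(M^2)\le M^{3\theta(M)}$, and thus
$$
\theta(M^2)\ge\min\bigl(\tfrac32\theta(M),\tfrac1q\bigr).
$$
Since $\theta$ has a positive lower bound on $[M_0^2,M_0]$, we conclude that
$\eps(M)\le M^{1/q}$ for all small $M$. As $b<1/q$, this implies
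$|\xi|^{-b}h\in L^2$, and so $Sh\in L^{q-1}$ by \eqref{eq:S}. Now \eqref{eq:N}
gives \eqref{eq:G}, which shows that $G$ is bounded and continuous.

By Lemma \ref{le:analytic} and Cauchy's estimate, $h'$ is bounded on
$|\xi|\ge1$. Hence, for $|k|\ge1$, we have $|h|\ge|h(k)|/2$ on an interval of
length $c|h(k)|$ contained in $\{|\xi|\ge|k|\}$. Since
$e^{\delta|\xi|^3}h\in L^2$, we get $|h(k)|^3e^{2\delta|k|^3}\le C$.
\end{proof}

Next we write \eqref{eq:G} as an integral over the resonant set. Points of
$\R^{n+1}$ will be denoted by $(\xi_0,\dots,\xi_n)=(p,\eta)$, with $p\in\R$ and
$\eta\in\R^n$. We set
$$
\|\eta\|=\Bigl(\sum_{j=1}^n|\eta_j|^3\Bigr)^{1/3},\qquad
\Pi(p,\eta)=\Bigl(p+\sum\eta_j,\ p^3+\sum\eta_j^3\Bigr),\qquad
\Sigma_k=\Pi^{-1}(k,k^3).
$$
Let $Tv=S(|\xi|^\alpha v)$, so that $Sh=TG$. If $v$ is continuous and
$v=O(e^{-|\xi|})$, then $wv\in L^1$, and $Tv\in L^n\cap L^{n+1}$ by
\eqref{eq:S}. For $n+1$ such functions $v_j$, the image under $\Pi$ of the
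measure $\prod w(\xi_j)v_j(\xi_j)\,d\xi$ has the integrable Fourier transform
$\prod Tv_j$. It therefore has a continuous density. Consequently the measures
$$
(2\eps)^{-2}\,1_{\{\Pi(\xi)-(k,k^3)\in[-\eps,\eps]^2\}}\prod_{j=0}^n w(\xi_j)\,d\xi
$$
converge vaguely, as $\eps\to0$, to a positive Radon measure $m_k$ on
$\Sigma_k$. It is symmetric in the $n+1$ variables, and
\begin{equation}\label{eq:mk}
\int\prod_{j=0}^nv_j(\xi_j)\,dm_k
=(2\pi)^{-2}\iint e^{-ixk-itk^3}\prod_{j=0}^nTv_j\,dx\,dt .
\end{equation}
Indeed, \eqref{eq:mk} is immediate for compactly supported $v_j$, and it
follows in general by truncation. On the part of $\Sigma_k$ where
$p^2\ne\eta_n^2$, the variables $\eta_1,\dots,\eta_{n-1}$ are local
coordinates. There, by a change of variables and Fatou's lemma,
\begin{equation}\label{eq:leray}
dm_k\ge\frac{w(p)\prod_{j=1}^nw(\eta_j)}{3|p^2-\eta_n^2|}\,
d\eta_1\cdots d\eta_{n-1}.
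\end{equation}

The next estimate records the gain from the Jacobian.

\begin{lemma}\label{le:gain}
For $0<\gamma\le1$ and $k>0$,
$$
\int e^{-\gamma\|\eta\|^3}\,dm_k\le C\gamma^{-3}k^{-\beta}.
$$
\end{lemma}
\begin{proof}
On $\Sigma_k$ we have $|k^3-p^3|\le\|\eta\|^3$. So the integrand is at most
$v_0(p)\prod v(\eta_j)$, where $v_0(p)=e^{-\gamma|k^3-p^3|/2}$ and
$v(\xi)=e^{-\gamma|\xi|^3/2}$. By \eqref{eq:mk}, the integral is at most
$\|wv_0\|_1\|Tv\|_n^n$. Scaling gives
$\|Tv\|_n^n=C\gamma^{-(8n/q-4)/3}\le C\gamma^{-4/3}$. Also
$$
\|wv_0\|_1=\frac13\int|\tau|^{-\beta/3}e^{-\gamma|k^3-\tau|/2}\,d\tau
\le C\gamma^{-1}k^{-\beta},
$$
as one sees by splitting the integral at $|\tau|=k^3/2$ and using $\beta<3$.
\end{proof}

We now define
$$
g(k)=\max\bigl(|G(k)|,|G(-k)|\bigr),\qquad \phi=-\log g .
$$
The conjugate of $TG$ is $T$ applied to $\overline{G(-\cdot)}$, and $m_{-k}$ is
the reflection of $m_k$. Hence \eqref{eq:G} and \eqref{eq:mk} give
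\begin{equation}\label{eq:sub}
g(k)\le\int g(p)\prod_{j=1}^ng(\eta_j)\,dm_k,\qquad k\in\R .
\end{equation}
The dilations in \eqref{eq:groups} replace $G$ by $e^{4s/q}G(e^s\cdot)$. Taking
$s$ very negative and changing $\mu$, we may and do assume that
\begin{equation}\label{eq:normal}
\phi(k)\ge\mu|k|^3\quad\text{for all }k\in\R,\qquad 0<\mu\le1 .
\end{equation}

\section{Positivity of extremisers}\label{sec:positivity}
In this section $f$ is an extremiser, normalised so that \eqref{eq:N} and
\eqref{eq:normal} hold.

\begin{lemma}\label{le:even}
The function $|h|$ is even and solves \eqref{eq:N}. Consequently $g=|G|$, and
equality holds in \eqref{eq:sub}.
\end{lemma}
\begin{proof}
Since $|\xi|^\alpha h\in L^1$, the function $(Sh)^{q/2}$ is the Fourier
transform of a finite measure. The total variation of this measure is dominated
by the corresponding measure for $|h|$. By Plancherel's theorem
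$\|Sh\|_q\le\|S|h|\|_q$, so $|h|$ is extremal too. The Lagrange multiplier of
an extremiser depends only on its norm, and therefore $|h|$ solves
\eqref{eq:N}.

Let $h_e$ and $h_o$ be the even and odd parts of $|h|$. Then $Sh_e$ is real and
$Sh_o$ is purely imaginary. With $\|S\|$ the norm from $L^2$ to $L^q$,
$$
\|S|h|\|_q^2=\bigl\||Sh_e|^2+|Sh_o|^2\bigr\|_{q/2}
\le\|Sh_e\|_q^2+\|Sh_o\|_q^2\le\|S\|^2\|h\|_2^2 .
$$
Equality holds throughout, so $|Sh_o|=c|Sh_e|$ for a constant $c\ge0$. Both
sides are continuous, $Sh_o(0,0)=0$ and $Sh_e(0,0)>0$. Hence $c=0$ and
$h_o=0$. Now $Tg$ is real, and \eqref{eq:G} for $|h|$ is \eqref{eq:sub} with
equality.
\end{proof}

Applying Lemma \ref{le:analytic} to $|h|$, we see that $|h|$ is real analytic
away from $0$. We also see that, for large $k$, the function $g$ extends
holomorphically to the disc of radius $1$ about $k$, with a bound independent
of $k$. This leads to a Harnack inequality.

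\begin{proposition}\label{prop:harnack}
The function $g$ is strictly positive, and for all $k,k'\in\R$,
\begin{equation}\label{eq:harnack}
|\phi(k)-\phi(k')|\le C\bigl(1+|k^3-k'^3|\bigr)\log\bigl(2+|k|+|k'|\bigr).
\end{equation}
In particular $\phi(k)\le C(1+|k|^3)\log(2+|k|)$.
\end{proposition}
\begin{proof}
Let $W(\xi,\tau)=(2\pi)^{-2}\iint e^{-ix\xi-it\tau}(Tg)^n\,dx\,dt$. This is the
continuous density of an $n$-fold convolution of a positive measure, so
$W\ge0$. Since $Tg$ is real and $n$ is even, $W(0,0)>0$. Thus $W\ge c$ on a
square $[-\delta,\delta]^2$. By \eqref{eq:G} and Fubini's theorem,
\begin{equation}\label{eq:local}
g(k)=\int W(k-p,k^3-p^3)\,w(p)g(p)\,dp\ge c\int_{I_k}wg,
\end{equation}
where $I_k=\{p:|p-k|\le\delta,\ |p^3-k^3|\le\delta\}$. So the zero set of $g$
is open. It is also closed, and hence empty.

Let $k$ be large, so that $I_k=\{|p^3-k^3|\le\delta\}$ has length comparable to
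$k^{-2}$. Let $Q$ be the Taylor polynomial of $g$ at $k$ of degree $N\ge1$. By
Cauchy's estimates, $|g-Q|\le Ce^{-2N}$ on $I_k$. Markov's inequality
$\sup_{I_k}|Q'|\le2N^2|I_k|^{-1}\sup_{I_k}|Q|$ implies
$\sup_{I_k}|Q|\le8N^2|I_k|^{-1}\int_{I_k}|Q|$. Hence, for $k'\in I_k$,
$$
g(k')\le CN^2k^2\int_{I_k}g+CN^2e^{-2N}.
$$
Choose $N=\lceil\phi(k')\rceil$, which is large by \eqref{eq:normal}. The last
term is then at most $g(k')/2$. Since $w\ge c/k$ on $I_k$, \eqref{eq:local}
gives $g(k')\le CN^2k^3g(k)$. Using \eqref{eq:normal} once more, we obtain
\begin{equation}\label{eq:step}
\phi(k)\le\phi(k')+C\log\phi(k')\qquad
\text{if }k,k'\text{ are large and }|k^3-k'^3|\le\delta .
\end{equation}
Each such step increases $\sqrt\phi$ by at most a constant, and $O(k^3)$ steps
lead from a fixed point to $k$. So $\phi(k)\le Ck^6$, and the last term in
\eqref{eq:step} is $O(\log k)$. Summing over steps again, and using that $\phi$
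is even and locally bounded, we get \eqref{eq:harnack}.
\end{proof}

\section{Decay of extremisers}\label{sec:decay}
The constant $\kappa$ comes from the following elementary inequality.

\begin{lemma}\label{le:kappa}
If $\eta\in\R^n$ and $\sum\eta_j=0$, then
$\kappa\bigl|\sum\eta_j^3\bigr|\le\|\eta\|^3$. Equality holds for
$\eta=r(n-1,-1,\dots,-1)$.
\end{lemma}
\begin{proof}
Assume $\eta\neq0$. Let $P_+$ and $P_-$ be the sums of $|\eta_j|^3$ over the
positive and the negative entries, and let $s$ be the sum of the positive
entries. At most $n-1$ entries are negative, so H\"older's inequality gives
$P_+\le s^3\le(n-1)^2P_-$. This is equivalent to
$\kappa(P_+-P_-)\le P_++P_-$. Replacing $\eta$ by $-\eta$ gives the other sign.
The case of equality is a direct computation.
\end{proof}

Both upper bounds for $g$ rest on the next proposition. It holds for every weak
solution, normalised as in Section \ref{sec:regularity}; here $\phi$ may take
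the value $+\infty$.

\begin{proposition}\label{prop:bootstrap}
Let $X$ be sufficiently large and let $0<\lambda\le X$. Suppose that
\begin{equation}\label{eq:hyp}
\lambda\Bigl|\sum_{j=1}^n\eta_j^3\Bigr|+X^{-2}\|\eta\|^3
\le\beta X+\sum_{j=1}^n\phi(\eta_j)
\end{equation}
for all $\eta\in\R^n$ with
\begin{equation}\label{eq:range}
\|\eta\|\le e^{2X},\qquad \Bigl|\sum\eta_j\Bigr|\le X^{-4}\|\eta\| .
\end{equation}
Then, for all $k\in\R$,
$$
\phi(k)\ge\lambda|k|^3-e^{3X+C(\log X)^2}.
$$
The threshold for $X$ and the constant $C$ depend only on $q$ and $\mu$.
\end{proposition}

We take this for granted until Section \ref{sec:bootstrap}. Given $\eta$
satisfying \eqref{eq:range}, let $\tilde\eta$ be obtained by subtracting
$\sum\eta_j$ from the last coordinate. Then
\begin{equation}\label{eq:tilde}
\sum\tilde\eta_j=0,\qquad |\tilde\eta_n^3-\eta_n^3|\le CX^{-4}\|\eta\|^3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
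Suppose that $X$ is large, $\mu/2\le\lambda\le X/2$, and
\begin{equation}\label{eq:induct}
\phi(k)\ge\lambda|k|^3-X/n\quad\text{for all }k .
\end{equation}
Put $\lambda'=\kappa(\lambda-2X^{-2})\le X$. If $\eta$ satisfies
\eqref{eq:range}, then Lemma \ref{le:kappa} and \eqref{eq:tilde} give
$\kappa|\sum\eta_j^3|\le(1+CX^{-4})\|\eta\|^3$. Hence
$$
\lambda'\Bigl|\sum\eta_j^3\Bigr|+X^{-2}\|\eta\|^3\le\lambda\|\eta\|^3
\le X+\sum\phi(\eta_j).
$$
By Proposition \ref{prop:bootstrap}, \eqref{eq:induct} holds with
$(\lambda',e^{4X})$ in place of $(\lambda,X)$.

By \eqref{eq:normal} we can start from $\lambda_0=\mu$ and any large $X_0$.
Define $X_{j+1}=e^{4X_j}$ and $\lambda_{j+1}=\kappa(\lambda_j-2X_j^{-2})$. If
$X_0$ is large, then $\frac\mu2\kappa^j\le\lambda_j\le\mu\kappa^j\le X_j/2$ for
all $j$, so the induction continues. For $X_j\le k<X_{j+1}$ we obtain
$\phi(k)\ge\frac\mu2\kappa^jk^3-k$. Since $5X_{j+1}\le e^{5X_j}$, such $k$
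satisfy $\log^*k\le j+C$. This is the upper bound in \eqref{eq:twosided} for
$g$, and hence for $h$. The bound survives the normalisations, after a change
of $c$, because $\log^*(ak)=\log^*k+O(1)$ for fixed $a>0$. The other assertions
follow from $\kappa^{\log^*k}\to\infty$ and the Fourier representation of
$e^{-t\partial_x^3}f$.
\end{proof}

In the rest of this section $f$ is an extremiser. For $X>0$ define
\begin{equation}\label{eq:Lambda}
\Lambda(X)=\inf\Bigl\{\frac{\beta X+\sum\phi(\eta_j)}{\sum\eta_j^3}:\
\eta\in\R^n,\ \sum\eta_j=0,\ \sum\eta_j^3>0\Bigr\}.
\end{equation}
This is an infimum of increasing affine functions of $X$ which are nonnegative
at $0$. So $\Lambda$ is concave, hence continuous, and
\begin{equation}\label{eq:concave}
\Lambda(X)\le\Lambda(X')\le\frac{X'}{X}\Lambda(X)\qquad\text{for }X\le X'.
\end{equation}
For large $X$ we also have
\begin{equation}\label{eq:crude}
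\mu\le\Lambda(X)\le C\log X .
\end{equation}
The first bound follows from \eqref{eq:normal}. For the second, take
$\eta=X^{1/3}(n-1,-1,\dots,-1)$ and use Proposition \ref{prop:harnack}.

\begin{proposition}\label{prop:asymptotic}
As $k\to\infty$,
\begin{equation}\label{eq:phiLambda}
\phi(k)=k^3\Lambda(\log k)\Bigl(1+O\bigl((\log k)^{-1/4}\bigr)\Bigr),
\end{equation}
and as $X\to\infty$,
\begin{equation}\label{eq:recursion}
\Lambda(X)=\kappa\,\Lambda\bigl(\tfrac13\log X\bigr)
\Bigl(1+O\bigl((\log X)^{-1/4}\bigr)\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $X$ be large and write $Z(\eta)=\beta X+\sum\phi(\eta_j)$. By
\eqref{eq:normal}, $Z(\eta)\ge2X+\mu\|\eta\|^3$.

\textbf{Step 1. The lower bound for $\phi$.}
Let $\eta$ satisfy \eqref{eq:range}. Since $\phi$ is even, \eqref{eq:Lambda}
gives $\Lambda(X)|\sum\tilde\eta_j^3|\le Z(\tilde\eta)$. By \eqref{eq:tilde},
\eqref{eq:crude} and \eqref{eq:harnack},
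$$
\Lambda(X)\Bigl|\sum\eta_j^3\Bigr|
\le Z(\eta)+C\log(2+\|\eta\|)+CX^{-3}\|\eta\|^3
\le(1+CX^{-2/3})Z(\eta).
$$
In the last step we used $X^{2/3}\|\eta\|\le X+\|\eta\|^3$. Therefore
\eqref{eq:hyp} holds with $\lambda=(1-X^{-1/2})\Lambda(X)$, and Proposition
\ref{prop:bootstrap} gives
$$
\phi(k)\ge(1-X^{-1/2})\Lambda(X)k^3-e^{3X+C(\log X)^2}.
$$
Choose $X=\log k-\sqrt{\log k}$. The last term is at most
$k^3e^{-\sqrt{\log k}}$. By \eqref{eq:concave} we get
\begin{equation}\label{eq:lowerphi}
\phi(k)\ge k^3\Lambda(\log k)\bigl(1-C(\log k)^{-1/2}\bigr).
\end{equation}

\textbf{Step 2. A minimiser for $\Lambda(X)$.}
Let $\sum\eta_j=0$, and let $\rho=\|\eta\|$ be large. Apply
\eqref{eq:lowerphi} and \eqref{eq:concave} to the entries with
$|\eta_j|\ge\rho/\log\rho$. The other entries contribute at most
$n\rho^3(\log\rho)^{-3}$ to $\|\eta\|^3$. By Lemma \ref{le:kappa},
\begin{equation}\label{eq:quotient}
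\sum\phi(\eta_j)\ge\kappa\,\Lambda(\log\rho)\bigl(1-C(\log\rho)^{-1/2}\bigr)
\Bigl|\sum\eta_j^3\Bigr| .
\end{equation}
Fix $\theta,\theta'$ with $1/\kappa<\theta<\theta'<1$. If
$\rho\ge e^{\theta X}$, then $\Lambda(\log\rho)\ge\theta\Lambda(X)$, so the
quotient in \eqref{eq:Lambda} is at least $(1+c)\Lambda(X)$. The quotient also
tends to infinity as $\sum\eta_j^3\to0$. Hence the infimum is attained at some
$\eta^*$. From now on let
$$
\rho=\|\eta^*\|\le e^{\theta X},\qquad \tau=\sum(\eta_j^*)^3 .
$$
Since $\tau\Lambda(X)=Z(\eta^*)$, \eqref{eq:crude} shows that
\begin{equation}\label{eq:tau}
\rho^3\ge\tau\ge c\,\frac{X+\rho^3}{\log X}.
\end{equation}

\textbf{Step 3. The upper bound for $\phi$.}
Let $K=e^X$ and $K^{\theta'}\le k\le K$. Take any
$\eta_j\in[\eta_j^*,\eta_j^*+1]$ for $1\le j\le n-1$. For
$0\le d\le2\rho^3/k^2$ put
$$
p=k-d,\qquad \eta_n=d-\sum_{j<n}\eta_j .
$$
Then $p+\sum\eta_j=k$, and $|\eta_j-\eta_j^*|\le C\eps\rho$ for all $j$, where
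$\eps=\rho^{-1}+K^{-2(\theta'-\theta)}$. By \eqref{eq:harnack},
\begin{equation}\label{eq:perturb}
\Bigl|\sum\eta_j^3-\tau\Bigr|+|Z(\eta)-Z(\eta^*)|+\log\bigl(3(2\rho)^n\bigr)
\le C\eps\rho^3\log\rho\le X^{-1/4}\tau .
\end{equation}
For the last inequality, note that \eqref{eq:tau} and $\rho\le K$ give
$\eps\log\rho\le CX^{-1/3}(\log X)^{4/3}$ and $\rho^3\le C\tau\log X$.

In particular $0<\sum\eta_j^3<2\rho^3$. On the other hand, $k^3-p^3$ vanishes
at $d=0$ and is at least $2\rho^3$ at $d=2\rho^3/k^2$. So some $d$ gives a
point $(p,\eta)\in\Sigma_k$. At this point
$$
|\eta_j|\le2\rho<p\le k,\qquad p^3\le k^3-\tau',\qquad
\tau':=(1-X^{-1/4})\tau .
$$
The density in \eqref{eq:leray} is there at least
$\frac13k^{-\beta}(2\rho)^{-n}\ge\frac13e^{-\beta X}(2\rho)^{-n}$. Equality
holds in \eqref{eq:sub}, and we may restrict that integral to these points, with
$(\eta_1,\dots,\eta_{n-1})$ ranging over a unit cube. Using \eqref{eq:perturb}
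and $Z(\eta^*)=\tau\Lambda(X)$, we find
$$
\phi(k)\le\tau\bigl(\Lambda(X)+X^{-1/4}\bigr)
+\max\{\phi(p):\ 0\le p^3\le k^3-\tau'\}.
$$
Iterate this inequality, starting from $k=K$. After at most $K^3/\tau'+1$
steps we reach $[0,K^{\theta'}]$, where $\phi\le CK^{3\theta'}X$. Since
$\tau\le K^{3\theta}$ and $\Lambda(X)\ge\mu$, it follows that
$$
\phi(K)\le K^3\Lambda(X)\bigl(1+CX^{-1/4}\bigr).
$$
Together with \eqref{eq:lowerphi}, this proves \eqref{eq:phiLambda}.

\textbf{Step 4. The recursion.}
By \eqref{eq:tau}, $\log\rho\ge\frac13\log X-\log\log X$. Applying
\eqref{eq:quotient} to $\eta^*$ and using \eqref{eq:concave}, we get the lower
bound in \eqref{eq:recursion}. For the upper bound, test \eqref{eq:Lambda} with
$\eta=r(n-1,-1,\dots,-1)$, where $r^3=X\log X$. By \eqref{eq:phiLambda} and the
case of equality in Lemma \ref{le:kappa},
$$
\Lambda(X)\le\frac{C}{\log X}
+\kappa\,\Lambda\bigl(\log(nr)\bigr)\bigl(1+C(\log X)^{-1/4}\bigr).
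$$
Since $\log(nr)=\frac13\log X+O(\log\log X)$, \eqref{eq:concave} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Evenness, positivity and analyticity were proved in Section
\ref{sec:positivity}. Comparing \eqref{eq:recursion} at $X$ and at $X/3$, and
using \eqref{eq:concave}, we find
\begin{equation}\label{eq:slow}
\Lambda(X/3)=\Lambda(X)\Bigl(1+O\bigl((\log X)^{-1/4}\bigr)\Bigr).
\end{equation}
Put $\ell(k)=\Lambda(\log k)$. By \eqref{eq:recursion} with $X=k$ and
\eqref{eq:slow} with $X=\log k$,
\begin{equation}\label{eq:ell}
\ell(e^k)=\kappa\,\ell(k)\Bigl(1+O\bigl((\log\log k)^{-1/4}\bigr)\Bigr).
\end{equation}
For $k\ge0$ let $k_0=k$ and $k_{j+1}=e^{k_j}$. The errors
$(\log\log k_j)^{-1/4}$ in \eqref{eq:ell} decrease at least geometrically once
$k_j$ is large. Hence $\log(\kappa^{-j}\ell(k_j))$ converges uniformly in
$k\ge0$, and
$$
\Theta(k):=\lim_{j\to\infty}\kappa^{-j}\ell(k_j)
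$$
is continuous, positive and nondecreasing. It satisfies
$\Theta(e^k)=\kappa\Theta(k)$ and
$\Theta(k)=\ell(k)(1+O((\log\log k)^{-1/4}))$. Since
$\log(1/|h(k)|)=\phi(k)+O(\log |k|)$, \eqref{eq:phiLambda} gives \eqref{eq:main}
for the normalised extremiser. By \eqref{eq:concave},
$\ell(ak)=\ell(k)(1+O(1/\log k))$ for fixed $a>0$. So undoing the
normalisations only multiplies $\Theta$ by a constant.

Finally, if $k>1$ and $j=\log^*k$, the $j$-fold logarithm of $k$ lies in
$(0,1]$. Thus $\Theta(0)\le\kappa^{-j}\Theta(k)\le\Theta(1)$, which gives
\eqref{eq:twosided}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Since $|\widehat f|$ is even, we may assume $y>0$, and then
$\|f(\cdot+iy)\|_2^2=\int e^{2yk}|\widehat f(k)|^2\,dk$. The range
$k\le y^{1/3}$ contributes at most $e^{2y^{4/3}}\|f\|_2^2$. The range $k\ge y$
contributes $O(1)$. For $y^{1/3}\le k\le y$ we have $\Theta(k)\sim\Theta(y)$ by
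\eqref{eq:slow}, so the integrand is $\exp(2yk-(2+o(1))\Theta(y)k^3)$. The
function $yk-\Theta(y)k^3$ attains its maximum at $k=(y/3\Theta(y))^{1/2}$,
which lies well inside this range. The maximum equals
$\frac2{3\sqrt3}y^{3/2}\Theta(y)^{-1/2}$, and the claim follows.
\end{proof}

\section{The bootstrap argument}\label{sec:bootstrap}
We now prove Proposition \ref{prop:bootstrap}, using only \eqref{eq:sub},
\eqref{eq:normal} and Lemma \ref{le:gain}. To control interactions which
involve two large frequencies, we need a strict form of the subadditivity of
$|k|^3$ on $\Sigma_k$ that is used in \cite{HS}.

\begin{lemma}\label{le:strict}
There is $c_0\in(0,1)$, depending only on $n$, such that
$$
k^3-|p|^3\le(1-c_0)\|\eta\|^3
$$
whenever $k\ge0$, $(p,\eta)\in\Sigma_k$ and $|p|\ge\max_j|\eta_j|$.
\end{lemma}
\begin{proof}
Let $r=\max_j|\eta_j|$, which we may assume positive. Let $P_+$ and $P_-$ be
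the sums of $|\xi_j|^3$ over the positive and the negative entries of
$(p,\eta)$. Then $P_+-P_-=k^3$, so
$$
k^3-|p|^3=\|\eta\|^3-2P_- .
$$
Since $\|\eta\|^3\le nr^3$, it suffices to show that $P_-\ge cr^3$. This is
clear if $p<0$ or if some $\eta_j$ equals $-r$.

Otherwise $p$ and $r$ both occur among the positive entries. Let $s$ be the sum
of the moduli of the negative entries. The positive entries add up to
$k+s\le(n+1)p$. Expanding the cube of their sum gives
$(k+s)^3\ge P_++3p^2r\ge k^3+3p^2r$. Hence
$$
3p^2r\le3s(k+s)^2\le3s(n+1)^2p^2 .
$$
Thus $s\ge r/(n+1)^2$, and $P_-\ge s^3/n^2\ge cr^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bootstrap}]
By \eqref{eq:normal} we may assume $\lambda>\mu$. We raise the coefficient of
$|k|^3$ from $\mu$ to $\lambda$ in steps. Suppose that
\begin{equation}\label{eq:before}
\phi(k)\ge\nu|k|^3-R^3\quad\text{for all }k,
\end{equation}
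where $\mu\le\nu<\lambda$ and $e^X\le R\le e^{3X/2}$. Let
$\nu'=\min(\lambda,(1+c_0/2)\nu)$. We claim that
\begin{equation}\label{eq:after}
\phi(k)\ge\nu'|k|^3-(X^5R)^3\quad\text{for all }k .
\end{equation}

For $M>0$ put $F(k)=\nu'\min(|k|^3,M)$ and $Y=\sup_kg(k)e^{F(k)}$, which is
finite. Let $k\ge X^4R$. By the symmetry of $m_k$, we may assume in
\eqref{eq:sub} that $p$ is an entry of largest modulus, at the cost of a factor
$n+1$. We have $g(p)\le Ye^{-F(p)}$ and $F(k)-F(p)\le\nu'(k^3-|p|^3)_+$.
Therefore
\begin{equation}\label{eq:weighted}
g(k)e^{F(k)}\le(n+1)Y\int_{|p|\ge\max|\eta_j|}e^{E}\,dm_k,\qquad
E:=\nu'(k^3-|p|^3)_+-\sum\phi(\eta_j).
\end{equation}
We show that, on the domain of integration,
\begin{equation}\label{eq:E}
E\le\beta X-X^{-2}\|\eta\|^3 .
\end{equation}

\textbf{Case I.} Assume $\|\eta\|\ge XR$. By Lemma \ref{le:strict} and
\eqref{eq:before},
$$
E\le\bigl((1-c_0)\nu'-\nu\bigr)\|\eta\|^3+nR^3
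\le\Bigl(-\frac{c_0\mu}2+nX^{-3}\Bigr)\|\eta\|^3 .
$$
This implies \eqref{eq:E} for large $X$.

\textbf{Case II.} Assume $\|\eta\|<XR$. Then $\|\eta\|\le e^{2X}$. Since
$k^2+kp+p^2\ge\frac34k^2$,
$$
\Bigl|\sum\eta_j\Bigr|=|k-p|\le\frac{4|k^3-p^3|}{3k^2}
\le\frac{4\|\eta\|^3}{3k^2}\le\frac43X^{-6}\|\eta\| .
$$
So $\eta$ satisfies \eqref{eq:range}. Moreover
$(k^3-|p|^3)_+\le|k^3-p^3|=|\sum\eta_j^3|$ and $\nu'\le\lambda$. Hence
\eqref{eq:E} follows from the hypothesis \eqref{eq:hyp}.

Insert \eqref{eq:E} into \eqref{eq:weighted}, and apply Lemma \ref{le:gain}
with $\gamma=X^{-2}$. Since $k\ge X^4e^X$ and $\beta\ge2$, we obtain
$$
g(k)e^{F(k)}\le CYe^{\beta X}X^6k^{-\beta}\le CX^{-2}Y\le Y/2 .
$$
As $g$ is even, the supremum defining $Y$ may be restricted to $|k|\le X^4R$.
Using $g\le1$ and $\nu'\le X$, we get
$$
\log Y\le X(X^4R)^3\le(X^5R)^3 .
$$
This bound does not depend on $M$, and letting $M\to\infty$ proves
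\eqref{eq:after}.

By \eqref{eq:normal}, \eqref{eq:before} holds with $\nu=\mu$ and $R=e^X$. Since
$\lambda\le X$, we reach $\nu'=\lambda$ after $O(\log X)$ steps. Each step
multiplies $R$ by $X^5$. Thus $R\le e^{X+C(\log X)^2}\le e^{3X/2}$ throughout,
so every step is admissible, and the proposition follows.
\end{proof}

\end{document}
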